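# Zero eigenvalues in many-body Green's function theory: a solution that needs no momentum-independent projector

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the matrix $\Gamma$ of the decoupled equations of motion has zero eigenvalues, the spectral theorem supplies only a projection of the correlation vector. Fröbrich and Kuntz showed that closed consistency equations can still be found if some subspace of the non-null space has a momentum-independent projector. We remove this hypothesis. The equations for the non-null space contain a square linear subsystem which determines all correlations, including those in the null space, if and only if the non-null operators act irreducibly. Its solution is always a positive density matrix. The condition holds for Heisenberg films with arbitrary exchange tensors. A local version of the method closes on every finite set of sites and needs no labelling or smoothing of singular vectors. For ferromagnetic films with biaxial exchange anisotropy in a non-zero field, we prove that it has a self-consistent solution for every spin, thickness and positive temperature. Under a gap condition, its magnetization and null-space correlations differ from the exact ones by $O(1/S)$, uniformly in the area of the film.

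## I. Introduction

In the equation-of-motion method, the commutators of a chosen set of operators with the Hamiltonian are approximated by linear combinations of the same operators. The vector of Green's functions (GFs) then obeys

$$(\omega\mathbf 1-\Gamma)\mathbf G=\mathbf A. \tag{1}$$

The spectral theorem turns the inhomogeneity $\mathbf A$ into correlations, and an integration over the momentum $\mathbf k$ gives consistency equations for the expectation values.

Zero eigenvalues of $\Gamma$ leave part of the correlations undetermined [1]. Fröbrich and Kuntz [2,3] observed that the usual remedy fails when the projector onto the null space depends on $\mathbf k$. They use a singular value decomposition (SVD) to search the non-null space for momentum-independent vectors, each of which yields a consistency equation. As they point out, the search may fail. We shall see that it fails already for a biaxial monolayer in an oblique field. In their uniaxial model it succeeds, but the resulting equations violate positivity at $T=0$ when the magnetization is tilted.

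Later work on films uses a rotated frame [4,5] and omits the null direction [6]. A rotation is a constant similarity transformation and cannot make the projector constant, so this omission is an additional step whose error needs an estimate. In other settings, zero-frequency constants are fixed by algebraic constraints [7]. The recent density-matrix formulation of Ma, Wu and Tong [8] supplements the equations of motion with representability conditions, and counts both the static component and the loss of positivity among the difficulties of the method.

We propose a method in which the null-space correlations and positivity both come out of the equations. It rests on the fact that $\Gamma$ does not depend on the second operator $B$ of the GFs. Callen [9] used this freedom on a single site, and longitudinal correlations of the isotropic ferromagnet were treated in Ref. [10]. Here $B$ is chosen so that the spectral theorem takes the form of a stationary Lindblad equation [11]. This form is only an algebraic device; no dissipation is added to the model.

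The next section states the problem. Section III gives the general solution and an efficient local version. Section IV applies them to Heisenberg films, proves that self-consistent solutions exist, and compares these with the exact equilibrium state. The last section contains a recipe and the limitations of the method. The longer proofs are in the appendices.

## II. Overview

### A. The standard formulation

Each lattice site carries a finite-dimensional Hilbert space, and operators on different sites commute. We put $k_B=1$ and take $T=1/\beta>0$ unless stated otherwise. A tilde denotes the transpose, and $X\circ Y=\frac12(XY+YX)$. The symbol $\int d\mathbf k$ is the normalized average over the Brillouin zone, or over the allowed momenta of a periodic lattice.

Let $O_\alpha$ be Hermitian operators from which the expectation values have been subtracted. The decoupling is

$$[O_\alpha,\mathcal H]\approx\sum_{\alpha'}\Gamma_{\alpha\alpha'}O_{\alpha'} . \tag{2}$$

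In coordinate space $\Gamma$ is purely imaginary. We assume that it is diagonalizable with real eigenvalues. For any operator $B$, the commutator GFs $\langle\langle O_\alpha;B\rangle\rangle$ obey Eq. (1) with $A_\alpha=\langle[O_\alpha,B]\rangle$.

Let $\mathbf R$ and $\mathbf L$ contain the right and left eigenvectors, with superscripts 0 and 1 for zero and non-zero eigenvalues. The correlations $C_\alpha=\langle BO_\alpha\rangle$ satisfy [2]

$$(\mathbf 1-\mathbf R^0\mathbf L^0)\,\mathbf C_{\mathbf k}=\mathbf R^1\mathcal E^1\mathbf L^1\mathbf A , \tag{3}$$

where $\mathcal E^1$ is diagonal with elements $n(\omega_\tau)=1/(e^{\beta\omega_\tau}-1)$. The relation $\mathbf L^0\mathbf A=0$ is called the regularity condition.

### B. The problem

A constant row vector $w$ with $w\mathbf R^0(\mathbf k)=0$ for all $\mathbf k$ turns Eq. (3) into an equation for the on-site quantity $w\int d\mathbf k\,\mathbf C_{\mathbf k}$. These are the vectors sought in Ref. [2].

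For a fixed $B$, Eq. (3) alone determines no other such quantity. Indeed, suppose that $w\mathbf R^0\ne0$ on a set of positive measure. Adding $\mathbf R^0(w\mathbf R^0)^\dagger$ to $\mathbf C_{\mathbf k}$ then changes $w\int d\mathbf k\,\mathbf C_{\mathbf k}$ and leaves Eq. (3) intact.

To go further we combine equations belonging to different $B$. When the decoupling is approximate, the set of all such equations is in general overdetermined, and every GF scheme makes a selection from it. We want a selection that is always solvable, gives a physical state, and recovers the exact state when the decoupling is exact.

## III. Methods for solution

### A. A square system from the non-null space alone

Consider a finite lattice and a fixed $\Gamma$. For each $\omega_\tau>0$ define $b_\tau=\sum_\alpha L^1_{\tau\alpha}O_\alpha$ and $n_\tau=n(\omega_\tau)$. The adjoint $b_\tau^\dagger$ belongs to $-\omega_\tau$. Equation (3) says that

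$$(1+n_\tau)\langle Bb_\tau\rangle=n_\tau\langle b_\tau B\rangle,\qquad (1+n_\tau)\langle b_\tau^\dagger B\rangle=n_\tau\langle Bb^\dagger_\tau\rangle . \tag{4}$$

Given any operator $X$, choose $B=[b_\tau^\dagger,X]$ in the first relation and $B=[X,b_\tau]$ in the second. Add the two and sum over $\tau$. With the abbreviation

$$\mathcal D[V]X=\tfrac12\big([V^\dagger,X]V+V^\dagger[X,V]\big)=V^\dagger XV-(V^\dagger V)\circ X, \tag{5}$$

the result is

$$\sum_\tau\Big\langle(1+n_\tau)\mathcal D[b_\tau]X+n_\tau\mathcal D[b_\tau^\dagger]X\Big\rangle=0 . \tag{6}$$

There is one equation for each unknown $\langle X\rangle$. The expression has the form of Davies' generator [12], with the eigenvectors of $\Gamma$ in place of exact eigenoperators.

A set of operators *acts irreducibly* if its only common invariant subspaces are zero and the whole space. We need the following known property of Lindblad equations [13], and include its short proof.

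**Lemma.** Let the span of the operators $V_\nu$ be closed under taking adjoints. The equations $\mathrm{Tr}\,\rho\sum_\nu\mathcal D[V_\nu]X=0$ for all $X$, with $\mathrm{Tr}\rho=1$, have a unique solution if and only if the $V_\nu$ act irreducibly. The solution is then positive definite.

*Proof.* The adjoint of $\sum_\nu\mathcal D[V_\nu]$ generates positive trace-preserving maps [11]. A long-time average therefore gives a solution $\rho\ge0$.

Let $\rho\ge 0$ be any non-zero solution of the homogeneous equations, and let $P$ project onto its kernel. Taking $X=P$ gives $\sum_\nu\mathrm{Tr}\,\rho V_\nu^\dagger PV_\nu=0$. Every $V_\nu$ thus preserves the range of $\rho$, and irreducibility forces $\rho>0$.

The solution space is closed under adjoints. If it contained a Hermitian $\rho'$ not proportional to $\rho$, then $\rho'-t\rho$ would be non-zero, non-negative and singular for a suitable real $t$. We have just excluded this.

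Conversely, the projector onto a proper invariant subspace commutes with all $V_\nu$ and $V_\nu^\dagger$. That subspace and its complement then each carry a solution. ∎

Applying the lemma to Eq. (6) gives our first result.

**Result 1.** *Equations (6), with $\langle1\rangle=1$, determine all expectation values if and only if the operators $b_\tau,b_\tau^\dagger$ act irreducibly. The solution is then a positive definite density matrix. Any normalized solution of the complete system (4) coincides with it. In particular, it is the Gibbs state when the decoupling is exact.*

The projector $\mathbf R^0\mathbf L^0$ may depend on $\mathbf k$ in any way, and no approximation beyond Eq. (2) has been made. The null-space correlations are recovered because the null-space operators are polynomials in the non-null ones.

### B. A more efficient algorithm

The size of the system (6) grows exponentially with the lattice. We now derive a version that closes on any chosen set of sites.

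Let each $O_\alpha$ act on one site. The matrix $\mathcal I_{\alpha\alpha'}=\langle[O_\alpha,O_{\alpha'}]\rangle$ is then independent of $\mathbf k$. We call the decoupling *stable* if $\Gamma(\mathbf k)$ is continuous and $\Gamma(\mathbf k)\mathcal I$ is Hermitian and positive definite on the range of $\mathcal I$. This matrix approximates $\langle[[O,\mathcal H],O^\dagger]\rangle$, which is Hermitian and non-negative in the exact theory.

Choose, site by site, a real orthonormal basis $u$ of the range of $\mathcal I$ and a basis $u_0$ of its orthogonal complement. Put

$$x=\tilde uO,\qquad Q=\tilde u_0O,\qquad I=\tilde u\,\mathcal Iu,\qquad \gamma=\tilde u\Gamma u .$$

The relation $\Gamma\mathcal I=\mathcal I\Gamma^\dagger$ implies $\Gamma u=u\gamma$. Stability gives $\gamma=I\kappa$ with $\kappa(\mathbf k)>0$. The equations for $x$ read

$$[x,\mathcal H]\approx\gamma x+\tilde u\Gamma u_0\,Q . \tag{7}$$

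For an inhomogeneity in the range of $\mathcal I$, the commutator GF stays in that range, so $\langle\langle Q;B\rangle\rangle=0$. Hence $\Gamma$ and $u\gamma\tilde u$ give the same commutator GFs. The second matrix has the constant null projector $u_0\tilde u_0$.

We therefore move the last term of Eq. (7) into the remainder discarded by the decoupling. This does change the correlations, and it corresponds to the omission made in the rotated frame [6]. For spins, we show in Section IV that this term has the same form as those already discarded, and we bound the total error.

Since $\gamma$ has no zero eigenvalue, the spectral theorem now gives $\langle Bx\rangle=n(\gamma)\langle[x,B]\rangle$. Let the indices $a,b$ include the site. In symmetrized form,

$$\langle x_a\circ B\rangle=\sum_b\sigma_{ab}\langle\partial_bB\rangle, \tag{8}$$

$$\sigma=\tfrac12\coth(\beta\gamma/2)\,I,\qquad \partial_aB=\sum_b(I^{-1})_{ab}[x_b,B]. \tag{9}$$

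In coordinate space $\sigma$ is real and symmetric, and its elements are Brillouin-zone integrals. Choosing $B=\partial_aX$ and summing over $a$ gives the working equations

$$\langle\mathcal LX\rangle=0,\qquad \mathcal LX=\sum_{ab}\sigma_{ab}\,\partial_a\partial_bX-\sum_ax_a\circ\partial_aX . \tag{10}$$

Suppose that $X$ acts on a finite set of sites $\Lambda$. Then $\partial_aX$ also acts on $\Lambda$, and it vanishes unless $a$ belongs to $\Lambda$. Equations (10) thus close on $\Lambda$ without any truncation.

To apply the lemma, introduce the Hermitian operators $p=iI^{-1}x$, so that $\partial_a=-i[p_a,\cdot\,]$. Expanding the commutators gives

$$\mathcal LX=2\sum_{a,b\in\Lambda}M_{ab}\big(p_aXp_b-(p_ap_b)\circ X\big),\qquad M=\sigma+\tfrac12I . \tag{11}$$

With the Hermitian matrix $\Omega=\kappa^{1/2}I\kappa^{1/2}$, we have

$$M(\mathbf k)=\kappa^{-1/2}\,\frac{\Omega}{1-e^{-\beta\Omega}}\,\kappa^{-1/2}>0 . \tag{12}$$

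The restriction of $M$ to $\Lambda$ is therefore positive definite. Diagonalizing it brings Eq. (11) to the form $\sum_\nu\mathcal D[V_\nu]X$, where the $V_\nu$ span the same space as the $x_a$ of $\Lambda$. The lemma now yields the following.

**Result 2.** *Let the decoupling be stable, and let the operators $x$ of each site act irreducibly on that site. For every finite $\Lambda$, Eqs. (10) have exactly one normalized solution $\rho_\Lambda$, and it is positive definite. These solutions are the reduced density matrices of a single state of the whole lattice, finite or infinite.*

The last statement follows from uniqueness, because the partial trace of a solution solves the equations of the smaller set. The matrix $\sigma$ is built from a function of $\gamma$, so the phases and ordering of eigenvectors never enter.

## IV. Heisenberg Hamiltonian with arbitrary exchange anisotropy

### A. Algebraic formulation

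#### 1. The general film

We consider a film of finitely many layers of spins $S$,

$$\mathcal H=-\tfrac12\sum_{i\ne j}\mathbf S_i\cdot J_{ij}\mathbf S_j-\sum_i\mathbf h\cdot\mathbf S_i . \tag{13}$$

The real $3\times3$ matrices $J_{ij}=\tilde J_{ji}$ have finite range and are invariant under translations in the plane. The magnetization $\mathbf m_i$ depends only on the layer, and $\mu_i=|\mathbf m_i|$. We require the molecular field to be parallel to it, as the regularity condition does in Ref. [2]:

$$\mathbf H_i:=\mathbf h+\sum_jJ_{ij}\mathbf m_j=\lambda_i\mathbf m_i . \tag{14}$$

Choose right-handed frames $\mathbf e_{ia}$ with $\mathbf m_i=\mu_i\mathbf e_{i3}$. Write $S_{ia}=\mathbf e_{ia}\cdot\mathbf S_i$ and $\xi_{ia}=(S_{ia}-\mu_i\delta_{a3})/\sqrt{\mu_i}$. Since $\mathbf S_i^2$ is a constant, Eq. (14) gives the exact representation

$$\mathcal H=\tfrac12\tilde\xi K\xi+\text{const},\qquad K_{ia,jb}=\lambda_i\mu_i\delta_{ij}\delta_{ab}-\sqrt{\mu_i\mu_j}\;\mathbf e_{ia}\cdot J_{ij}\mathbf e_{jb}. \tag{15}$$

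The exact equation of motion is $[\xi_a,\mathcal H]=\sum_{bc}K_{bc}[\xi_a,\xi_b]\circ\xi_c$, where

$$[\xi_{ia},\xi_{ib}]=i\epsilon_{ab3}+i\mu_i^{-1/2}\sum_c\epsilon_{abc}\,\xi_{ic}. \tag{16}$$

The generalized Tyablikov decoupling [2,14] discards the terms bilinear in $\xi$. In the notation of Section III B, $x_i=(\xi_{i1},\xi_{i2})$, $Q_i=\xi_{i3}$ and $I_{i1,i2}=-I_{i2,i1}=i$. The matrix $\kappa$ is the block $K_{xx}$, and

$$[x,\mathcal H]\approx I(\kappa x+K_{xQ}Q),\qquad[Q,\mathcal H]\approx0 . \tag{17}$$

The right null vectors have $x=-\kappa^{-1}K_{xQ}Q$ and generally depend on $\mathbf k$.

*Results 1 and 2 apply to every stable configuration, whatever the exchange tensors.* For Result 2 this is immediate, since $S_{i1}$ and $S_{i2}$ generate all operators on site $i$. For Result 1 it is proved in Appendix A.

The identity $\mathbf S_i^2=S(S+1)$ also gives

$$Q_i=\text{const}-\frac{|\xi_i|^2}{2\sqrt{\mu_i}} . \tag{18}$$

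The term omitted from Eq. (7) is therefore bilinear in the fluctuations, with a prefactor $\mu^{-1/2}$, like those dropped from Eq. (16).

For one site, choose the transverse axes so that the on-site block of $\sigma$ is $\mathrm{diag}(\sigma_1,\sigma_2)$. Put $s=\sigma_1+\sigma_2=1+2\Phi$, $\eta=(\sigma_1-\sigma_2)/4$ and $S_\pm=S_1\pm iS_2$. Equation (12) implies $\Phi>0$, and

$$\mu\mathcal LX=(1+\Phi)\mathcal D[S_+]X+\Phi\,\mathcal D[S_-]X+\eta\sum_\pm[S_\pm,[S_\pm,X]] . \tag{19}$$

The choice $X=S_3$ gives

$$s\langle S_3\rangle=\langle S_1^2+S_2^2\rangle\ge S . \tag{20}$$

A rotation by $\pi$ about $\mathbf e_3$ leaves Eq. (19) unchanged, so uniqueness gives $\langle S_1\rangle=\langle S_2\rangle=0$. Self-consistency thus reduces to Eq. (14) and one equation $\mu_i=\langle S_{i3}\rangle$ per layer.

For $\eta=0$ the solution is $\rho\propto[\Phi/(1+\Phi)]^{S-S_3}$, which gives Callen's formula [9]. The standard Tyablikov magnetization is therefore a special case.

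#### 2. Analytical results for the monolayer

Take a square lattice with nearest-neighbour tensor $\mathrm{diag}(J^x,J^y,J^z)>0$, and let $t_{\mathbf k}=2(\cos k_x+\cos k_y)$. Stability implies $\lambda>0$.

**The biaxial case.** In the laboratory frame the null vector has components $m^\alpha/(\lambda-J^\alpha t_{\mathbf k})$. Suppose that the three $J^\alpha$ are distinct and that no component of $\mathbf h$ vanishes. Equation (14) then gives $m^\alpha\ne0$. As functions of $t_{\mathbf k}$, the three components have distinct poles and are linearly independent. Hence $w\mathbf R^0(\mathbf k)\equiv0$ forces $w=0$, and the SVD method produces no consistency equation at all.

**The uniaxial case.** Reference [2] takes $J^x=J^y=J$ and $J^z=J+D$ with $D>0$. The magnetization is tilted by an angle $\theta$ in the $xz$-plane. With $\mathbf e_2$ along $y$, the matrix $\kappa$ is diagonal:

$$\kappa_2=\mu(\lambda-Jt_{\mathbf k}),\qquad\kappa_1=\kappa_2-\mu Dt_{\mathbf k}\sin^2\theta .$$

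The momentum-independent vector of Ref. [2] selects $S^y=S_2$. The imaginary part of its equation for $B=S^x-iS^y$ is $\langle S_2^2\rangle=\mu\sigma_2$. The regularity conditions for quadratic $B$, which are also used there, give $\langle[S_3,S_1\circ S_2]\rangle=0$, that is, $\langle S_1^2\rangle=\langle S_2^2\rangle$. At $T=0$ these relations imply

$$\frac{\langle S_-S_+\rangle}{\mu}=2\sigma_2-1=\int d\mathbf k\sqrt{\frac{\kappa_1}{\kappa_2}}-1\le-\frac{D\sin^2\theta}{2}\int d\mathbf k\,\frac{Jt_{\mathbf k}^2}{\lambda(\lambda-Jt_{\mathbf k})}. \tag{21}$$

Here we used $\sqrt{1-z}\le1-z/2$ and $\int d\mathbf k\,t_{\mathbf k}=0$.

For $\sin\theta\neq0$ the right side is negative, although $S_-S_+$ is a non-negative operator. No density matrix satisfies these equations, for any $S$. The violation is small when $D\ll J$. By contrast, Eq. (20) gives $\langle S_-S_+\rangle=2\mu\Phi>0$. We do not impose the regularity conditions for nonlinear $B$.

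**Explicit solutions.** For $S=\frac12$, Eq. (20) already fixes $\mu$. For $S=1$ we also need

$$\mu\mathcal LS_a^2=2\sigma_a(S_3^2-S_a^2)-\tfrac12S_3\qquad(a=1,2)$$

and $\sum_aS_a^2=2$. The consistency equations are

$$\mu=\frac1{2s}\quad(S=\tfrac12),\qquad\mu=\frac{16\,\sigma_1\sigma_2}{s\,(1+12\,\sigma_1\sigma_2)}\quad(S=1). \tag{22}$$

They hold equally for each layer of a film. The first is the familiar Tyablikov form. The second extends Callen's formula to $\sigma_1\ne\sigma_2$.

The null-space correlation follows from two sites $i\ne j$. In the monolayer, $\sigma_{ia,jb}=\tau_a\delta_{ab}$ in the principal axes of $\kappa$. Let $c_a=\langle S_{ia}S_{ja}\rangle$. For $S=\frac12$, Eqs. (10) give $\sigma_ac_a=\tau_ac_3$ for $a=1,2$, and $sc_3=\mu/2+\tau_1c_1+\tau_2c_2$. Therefore

$$\langle S_{i3}S_{j3}\rangle=\frac{\mu^2}{1-(\tau_1^2/\sigma_1+\tau_2^2/\sigma_2)/s}. \tag{23}$$

This is the correlation that Eq. (3) leaves undetermined for $B=S_{j3}$.

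#### 3. Self-consistent solutions for the multilayers

Results 1 and 2 hold at fixed $\Gamma$. We now treat the nonlinear consistency problem. Let $\bar J=\max_i\sum_j\|J_{ij}\|$.

**Result 3.** *For every $S$, every $T>0$ and any number of layers, the infinite film has a stable self-consistent solution in each of the following cases:*

*(a) the tensors are diagonal with $J^z_{ij}\ge J^x_{ij},J^y_{ij}\ge0$, and $\mathbf h\neq0$;*

*(b) the tensors are arbitrary, and $|\mathbf h|>2S\bar J$.*

*Proof.* We first assume $h^z\ne0$ in case (a). This part of the proof also applies to finite periodic films.

Fix lengths $0<\mu_i\le S$. Consider the map $\mathbf m_i\mapsto\mu_i\mathbf H_i/|\mathbf H_i|$ on the balls $|\mathbf m_i|\le\mu_i$. In case (a), restrict the balls to a closed octant containing $\mathbf h$. The map is continuous, because $|\mathbf H_i|\ge|\mathbf h|$ in case (a) and $|\mathbf H_i|\ge|\mathbf h|-S\bar J$ in case (b). Brouwer's theorem gives a solution of Eq. (14) with $\lambda_i\mu_i=|\mathbf H_i|$.

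This solution satisfies

$$0<\Delta\le K\le\Delta':=|\mathbf h|+2S\bar J . \tag{24}$$

In case (b), Eq. (15) gives $\Delta=|\mathbf h|-2S\bar J$. In case (a) we may take $\Delta=|h^z|$, because for real vectors $\mathbf v_i$

$$\sum_{ij}\mathbf v_i\cdot J_{ij}\mathbf v_j\le\sum_{ij}J^z_{ij}|\mathbf v_i||\mathbf v_j|\le\sum_{ij}J^z_{ij}\frac{m_j^z}{m_i^z}|\mathbf v_i|^2=\sum_i\Big(\lambda_i-\frac{h^z}{m^z_i}\Big)|\mathbf v_i|^2 .$$

Equation (15) also holds for classical vectors of lengths $\mu_i$. A solution with $K>0$ is therefore the unique minimizer of their energy. By compactness it depends continuously on the lengths.

Next, $T\le\frac\omega2\coth\frac{\beta\omega}2\le T+\frac{|\omega|}2$ implies

$$T\kappa^{-1}\le\sigma\le\frac{T+\Delta'/2}{\Delta}. \tag{25}$$

Thus $s_i\le s_0:=(2T+\Delta')/\Delta$. The map $\mu_i\mapsto\langle S_{i3}\rangle$ is continuous, since the linear equations (10) have a unique solution. By Eq. (20) it sends the cube $S/s_0\le\mu_i\le S$ into itself. Brouwer's theorem gives a fixed point.

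It remains to treat case (a) with $h^z=0$. Take solutions with $h^z\to0$ along a subsequence on which the lengths and frames converge. Then $\kappa(\mathbf k)$ converges uniformly to some $\kappa_*(\mathbf k)\ge0$.

Suppose that $\kappa_*(\mathbf k_0)v=0$ with $v\ne0$. Smoothness and non-negativity give $v^\dagger\kappa_*(\mathbf k)v\le C|\mathbf k-\mathbf k_0|^2$. We also have $(\kappa^{-1})_{aa}\ge|v_a|^2/(v^\dagger\kappa v)$, and $|\mathbf k-\mathbf k_0|^{-2}$ is not integrable in two dimensions. By Eq. (25) and Fatou's lemma, $s_i\to\infty$ in every layer where $v_i\neq0$.

Equation (20) then gives $\mu_i\le S(S+1)/s_i\to0$ in those layers. Equation (15) now gives $v^\dagger\kappa_*v=\sum_i|\mathbf H_i||v_i|^2>0$, a contradiction. Hence $\kappa_*>0$, the matrices $\sigma$ converge, and the limiting lengths satisfy $\mu_i\ge S/s_i>0$. The limit is a stable solution. ∎

Case (a) includes the uniaxial films of Ref. [2] and the biaxial monolayer above. Case (b) includes Dzyaloshinskii–Moriya and bond-dependent couplings.

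### B. Comparison with the exact equilibrium state

A selection from an overdetermined system must also be judged by its accuracy. We compare Eqs. (10) with the exact Gibbs average $\langle\cdot\rangle_{\mathcal H}$ on a periodic film whose sides exceed twice the interaction range. We hold $SJ_{ij}$, $\mathbf h$, $T$ and the thickness fixed, and write $N_i=S-S_{i3}$.

**Result 4.** *Take any self-consistent solution satisfying Eq. (24), with $\Delta$ independent of $S$ and of the area. Let $W$ be a product of $p$ factors chosen from the $x_{ia}$ and $N_i$. Then*

$$\big|\langle W\rangle_{\mathcal H}-\langle W\rangle\big|\le\begin{cases}C_p/S,&\text{for an even number of factors }x,\\ C_p/\sqrt S,&\text{for an odd number.}\end{cases} \tag{26}$$

*The constant $C_p$ is independent of $S$, of the area, and of the sites in $W$.*

The proof is in Appendices B and C. The solutions constructed above satisfy the hypothesis in case (b), and in case (a) with $h^z\ne0$.

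Taking $W=N_i$ and $W=x_{ia}$ shows that the length of the magnetization, which is of order $S$, has an error $O(1/S)$. Taking $W=N_iN_j$ gives the same error for the connected null-space correlation. The proof also identifies the leading term as the two-magnon expression

$$\langle S_{i3}S_{j3}\rangle_{\mathcal H}-\langle S_{i3}\rangle_{\mathcal H}\langle S_{j3}\rangle_{\mathcal H}=\tfrac12\sum_{a,b=1}^2\sigma_{ia,jb}^2-\tfrac14\delta_{ij}+O(1/S). \tag{27}$$

For $i=j$ this is $\Phi(1+\Phi)+4\eta^2+O(1/S)$. Callen's distribution in a rotated frame gives only $\Phi(1+\Phi)$ at large $S$. Its error therefore stays finite whenever $\eta$ does, while the error of Eqs. (10) vanishes.

Large-spin limits of the free energy of the isotropic ferromagnet, and of magnon correlations in a collinear field, are known rigorously [15,16]. Result 4 bounds the error of a decoupling scheme, including its null-space part, for tilted states with no conserved spin component.

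## V. Discussion

A momentum-independent projector is not needed to solve the decoupled equations. It is enough that the non-null operators act irreducibly, and for Heisenberg films they always do. The local version can be summarized as a recipe:

1. For trial lengths $\mu_i$, find the directions from Eq. (14).
2. Form $\kappa(\mathbf k)$ from Eq. (15), and integrate $\frac12\coth(\beta I\kappa/2)I$ over the Brillouin zone.
3. For each layer, solve Eqs. (10) with the one-site form (19). This is a linear system with $(2S+1)^2$ unknowns. For $S\le1$, use Eq. (22).
4. Adjust the lengths until $\mu_i=\langle S_{i3}\rangle$.
5. Obtain any intersite correlation by solving Eqs. (10) on the sites concerned.

Every stable trial configuration gives a physical density matrix, so positivity is kept throughout the calculation.

There are several limitations. Result 3 proves that a self-consistent solution exists, but not that it is unique. The error bound needs a gap and is informative at large $S$; it says nothing about a critical region. The intersite correlations do not satisfy every equation of the overdetermined set (8). In the example of Eq. (23) they vanish with $\mu$, so they should not be used for short-range order above the Curie temperature. We report no numerical tests at small $S$.

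## Appendix A: Irreducibility of the non-null operators

By Eq. (17), the $b_\tau$ and $b_\tau^\dagger$ span the same space as the Hermitian operators

$$y_{ia}=x_{ia}+(\kappa^{-1}K_{xQ}Q)_{ia},\qquad a=1,2 .$$

Apart from constants, these are real linear combinations of spin components. They generate a Lie subalgebra $\mathfrak g$ of $\bigoplus_i\mathfrak{su}(2)_i$.

Fix a site $i$. The components of $y_{i1}$ and $y_{i2}$ on this site are linearly independent, so $\mathfrak g$ projects onto all of $\mathfrak{su}(2)_i$.

For $j\ne i$, let $\mathfrak g_j$ be the ideal of elements of $\mathfrak g$ that vanish on site $j$. On that site both $y_{i1}$ and $y_{i2}$ are proportional to $S_{j3}$. Some non-zero combination of them therefore lies in $\mathfrak g_j$, and it does not vanish on site $i$. The projection of $\mathfrak g_j$ on site $i$ is thus a non-zero ideal of $\mathfrak{su}(2)$, hence all of it.

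Now take the iterated commutator of the ideals $\mathfrak g_j$ over all $j\ne i$. It vanishes on every other site. It still projects onto $\mathfrak{su}(2)_i$, because $[\mathfrak{su}(2),\mathfrak{su}(2)]=\mathfrak{su}(2)$. Thus $\mathfrak g$ contains every spin component of every site, and it acts irreducibly.

## Appendix B: Bounds on the spin deviations

We work under the hypotheses of Result 4. The letter $C$ denotes constants independent of $S$, of the area and of the sites involved. We show that every moment of $N_i$ is bounded in both states.

### 1. The solution of Eqs. (10)

Let $p_n$ be the probability that $N_i=n$. We have $S_+|n\rangle=a_n|n-1\rangle$ with $a_n^2=n(2S+1-n)$. By Eq. (25), $\Phi$ and $\eta$ are bounded.

Insert $X=e^{tN_i}$ in Eq. (19), with $0<t\le1$. The first two terms are diagonal, with elements

$$e^{tn}\big[-(1+\Phi)(1-e^{-t})a_n^2+\Phi(e^t-1)a_{n+1}^2\big].$$

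The last term connects $n-1$ with $n+1$, with element $2\eta\,a_na_{n+1}e^{tn}(\cosh t-1)$. Positivity of $\rho$ gives

$$2a_na_{n+1}|\rho_{n-1,n+1}|\le a_n^2p_{n-1}+a_{n+1}^2p_{n+1}.$$

Consequently $\langle\mathcal LX\rangle=0$ implies

$$0\le\sum_np_ne^{tn}\big[-(1+\Phi-Ct)a_n^2+(\Phi+Ct)a_{n+1}^2\big].$$

For $1\le n\le2S$ we have $a_{n+1}^2\le(1+1/n)a_n^2$ and $a_n^2\ge2S$. We can therefore fix $t$ and $n_0$, independently of $S$, so that the bracket is at most $-S$ for $n\ge n_0$. For $n<n_0$ it is at most $CS$. It follows that

$$\langle e^{tN_i}\rangle\le C,\qquad S-\mu_i=\langle N_i\rangle\le C . \tag{B1}$$

Since $\mu_i\ge S/s_0$, the identity $|\xi_i|^2=2N_i+[S+(S-\mu_i)^2]/\mu_i$ now gives the operator bounds

$$N_i+1\le|\xi_i|^2\le C(N_i+1). \tag{B2}$$

### 2. The Gibbs state

We use the energy–entropy inequality [17], valid for any operator $V$:

$$\beta\langle V^\dagger[\mathcal H,V]\rangle_{\mathcal H}\ge\langle V^\dagger V\rangle_{\mathcal H}\ln\frac{\langle V^\dagger V\rangle_{\mathcal H}}{\langle VV^\dagger\rangle_{\mathcal H}} . \tag{B3}$$

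Let $\Lambda=\Lambda_r$ consist of the sites within $r$ interaction bonds of a given site, so that $|\Lambda_r|\le C(r+1)^2$. Put

$$Y=Y_r=\sum_{i\in\Lambda_r}(N_i+1),\qquad Y'=Y_{r+1}-Y_r .$$

Let $|\mathbf n\rangle$ be the joint eigenvectors of the $N_i$ in $\Lambda$, with Gibbs probabilities $p_{\mathbf n}$. Define $U=\mathcal H-\langle\mathbf 0|\mathcal H|\mathbf 0\rangle$, where the partial matrix element acts outside $\Lambda$. Only terms of Eq. (15) that touch $\Lambda$ contribute to $U$.

Inequalities between real symmetric quadratic forms remain true for Hermitian operators. Equations (24) and (B2), with the Cauchy–Schwarz inequality for the boundary terms, therefore give

$$U\ge\tfrac\Delta4Y-CY'-C|\Lambda|,\qquad\pm U\le C(Y+Y'). \tag{B4}$$

We estimate $\langle Y^qU\rangle_{\mathcal H}$ from both sides, for a fixed integer $q\ge1$.

*Upper bound.* Take $V=|\mathbf 0\rangle\langle\mathbf n|$ in Eq. (B3). Since $\langle VV^\dagger\rangle_{\mathcal H}\le1$, for every real $z$

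$$\beta\big\langle\,|\mathbf n\rangle\langle\mathbf n|\,U\big\rangle_{\mathcal H}\le-p_{\mathbf n}\ln p_{\mathbf n}\le zp_{\mathbf n}+e^{-z}.$$

Choose $z=\varepsilon Y(\mathbf n)+c|\Lambda|$, with $\varepsilon=\beta\Delta/8$ and $c>0$ so large that $e^{-c}\sum_{l\ge1}e^{-\varepsilon l/2}\le1$. Then $\sum_{\mathbf n}Y(\mathbf n)^qe^{-z}\le C$. Multiplying by $Y(\mathbf n)^q$ and summing gives

$$\langle Y^qU\rangle_{\mathcal H}\le\tfrac\Delta8\langle Y^{q+1}\rangle_{\mathcal H}+C|\Lambda|\langle Y^q\rangle_{\mathcal H}. \tag{B5}$$

*Lower bound.* The left side of Eq. (B5) is real. With $g=Y^{q/2}$, it equals $\langle gUg+\frac12[g,[g,U]]\rangle_{\mathcal H}$.

Split $U$ into parts $U_d$ that change $Y$ by $d$, where $|d|\le2$. Put $Z=Y+Y'$. Equation (B4) gives $\|Z^{-1/2}UZ^{-1/2}\|\le C$. The same bound holds for each $U_d$, which is a Fourier component of $e^{i\varphi Y}Ue^{-i\varphi Y}$.

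The double commutator multiplies $U_d$ by $[(Y+d)^{q/2}-Y^{q/2}]^2\le CY^{q-2}$, and $Y$ and $Y+d$ are comparable because both are at least one. Its expectation is thus at most $C\langle Y^{q-2}Z\rangle_{\mathcal H}$ in modulus. Applying Eq. (B4) to $gUg$ and comparing with Eq. (B5), we find

$$\tfrac\Delta8\langle Y^{q+1}\rangle_{\mathcal H}\le C\langle Y^qY'\rangle_{\mathcal H}+C|\Lambda|\langle Y^q\rangle_{\mathcal H}.$$

We finish with the hole-filling device of elliptic theory. Add $C\langle Y^{q+1}\rangle_{\mathcal H}$ to both sides and use Hölder's inequality. For $\zeta_r=\langle Y_r^{q+1}\rangle_{\mathcal H}^{1/(q+1)}$ this gives

$$\zeta_r\le\vartheta\,(\zeta_{r+1}+|\Lambda_r|),\qquad\vartheta=\frac{C}{C+\Delta/8}<1 .$$

Since $\zeta_r\le(2S+1)|\Lambda_r|$, iteration yields $\zeta_0\le\sum_r\vartheta^{r+1}|\Lambda_r|\le C$. All moments of $N_i$ are therefore bounded.

## Appendix C: Proof of Result 4

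We compare both states with the Gaussian state of canonical operators for which $[x_a,x_b]=I_{ab}$ and $\langle x_a\circ x_b\rangle=\sigma_{ab}$. Comparing states through a common generator is the idea of Stein's method [18].

**Orders of magnitude.** Call a product of operators $x_a$ and $N_i$ a word. Each $x_{ia}$ changes $N_i$ by one, with matrix elements at most $C\sqrt{N_i+1}$. By Appendix B, words of bounded length have bounded expectation in both states. We say that an operator is $O(S^{-\nu})$ if it is a combination of such words whose coefficients have absolute sum at most $CS^{-\nu}$.

Equations (16) and (B1) give

$$Q_i=O(S^{-1/2}),\qquad[x_a,x_b]=I_{ab}+O(1/S),\qquad N_i=\tfrac12(x_{i1}^2+x_{i2}^2-1)+O(1/S). \tag{C1}$$

The last relation follows from $x_{i1}^2+x_{i2}^2=(S+2SN_i-N_i^2)/\mu_i$. It suffices, therefore, to treat monomials $P$ in the $x_a$.

**A recursion.** Let $P$ have degree $d$. We have $\partial_ax_b=\delta_{ab}+O(1/S)$, and a further derivative of the error is again $O(1/S)$. Reordering factors with Eq. (C1) gives

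$$\mathcal LP=-d\,P+P'+O(1/S). \tag{C2}$$

Here $P'$ is a combination of monomials of degree $d-2$, with bounded coefficients that are the same as for canonical operators.

The Gaussian state satisfies Eq. (8) by Wick's theorem, and hence obeys $d\langle P\rangle=\langle P'\rangle$ exactly. By induction on $d$, the solution of Eqs. (10) agrees with it to $O(1/S)$. The same induction applies to the Gibbs state, separately for even and odd $d$, once $\langle\mathcal LP\rangle_{\mathcal H}$ has been estimated.

**The exact remainder.** Write $[x,\mathcal H]=\gamma x+F$. The operator $F$ contains both the terms dropped in the decoupling and the term omitted from Eq. (7). By Eqs. (16) and (C1),

$$F_b=S^{-1/2}F_b^{(2)}+O(1/S), \tag{C3}$$

where $F^{(2)}_b$ is a constant plus a quadratic form in nearby $x$, with bounded coefficients.

Let $X(\tau)=e^{\tau\mathcal H}Xe^{-\tau\mathcal H}$. The vector $\phi(\tau)=\langle x(\tau)B\rangle_{\mathcal H}$ obeys $\phi'=-\gamma\phi-\langle F(\tau)B\rangle_{\mathcal H}$, with $\phi(0)=\langle xB\rangle_{\mathcal H}$ and $\phi(\beta)=\langle Bx\rangle_{\mathcal H}$. Integration gives the exact identity

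$$\langle Bx\rangle_{\mathcal H}=n(\gamma)\langle[x,B]\rangle_{\mathcal H}-\int_0^\beta d\tau\,n(\gamma)e^{\tau\gamma}\langle F(\tau)B\rangle_{\mathcal H}.$$

It contains no undetermined constant, because $\gamma$ is invertible. Taking $B=\partial_aP$, we obtain

$$\langle\mathcal LP\rangle_{\mathcal H}=\sum_{ab}\int_0^\beta d\tau\,\big[n(\gamma)e^{\tau\gamma}\big]_{ab}\,\langle F_b(\tau)\,\partial_aP\rangle_{\mathcal H}. \tag{C4}$$

At most $d$ values of $a$ contribute.

The matrix $\gamma(\mathbf k)$ is a trigonometric polynomial of fixed degree with bounded coefficients. Its eigenvalues satisfy $\Delta\le|\omega|\le\Delta'$, and the similarity $\kappa^{1/2}$ that makes it Hermitian has bounded condition number. Cauchy's integral formula then bounds every $\mathbf k$-derivative of $n(\gamma)e^{\tau\gamma}$ and of $e^{-\tau\gamma}$, uniformly for $0\le\tau\le\beta$. Their rows in coordinate space are therefore absolutely summable, uniformly in the area.

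Finally, the Boltzmann weights satisfy $w_m^{1-\tau/\beta}w_n^{\tau/\beta}\le w_m+w_n$. The Cauchy–Schwarz inequality in the eigenbasis of $\mathcal H$ gives

$$|\langle X(\tau)B\rangle_{\mathcal H}|\le2\,\langle X\circ X^\dagger\rangle_{\mathcal H}^{1/2}\,\langle B\circ B^\dagger\rangle_{\mathcal H}^{1/2}. \tag{C5}$$

Equations (C3)–(C5) show that $\langle\mathcal LP\rangle_{\mathcal H}=O(S^{-1/2})$. By Eq. (C2), all Gibbs moments are within $O(S^{-1/2})$ of the Gaussian ones. This proves the odd case of Eq. (26), and shows that odd Gibbs moments are themselves $O(S^{-1/2})$.

**Even monomials.** If $d$ is even, then $\partial_aP=P_o+O(1/S)$ with $P_o$ an odd polynomial. Integrating the equation of motion of $x_bx_c$, and estimating its remainder by Eq. (C5), gives

$$\langle(x_bx_c)(\tau)P_o\rangle_{\mathcal H}=\sum_{b'c'}(e^{-\tau\gamma})_{bb'}(e^{-\tau\gamma})_{cc'}\langle x_{b'}x_{c'}P_o\rangle_{\mathcal H}+O(S^{-1/2}).$$

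The moments on the right are odd, as is $\langle P_o\rangle_{\mathcal H}$. Hence $\langle F_b^{(2)}(\tau)P_o\rangle_{\mathcal H}=O(S^{-1/2})$, and Eq. (C4) improves to $\langle\mathcal LP\rangle_{\mathcal H}=O(1/S)$. Induction over even degrees in Eq. (C2) proves the even case of Eq. (26). Equation (27) follows from Eq. (C1) and Wick's theorem. ∎
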